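\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Sharp bounds for unavoidable patterns in triple systems and tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a coloring of triples, a $k$-pattern consists of three disjoint sets of size $k$ such that the color of a triple in their union depends only on how many of its vertices lie in each set. We prove that if $n\geq 2^{2^{ck}}\epsilon^{-ck^2}$, where $c=c(q)$, then every $q$-coloring of the triples of an $n$-set in which no color has density above $1-\epsilon$ contains a $k$-pattern that is not monochromatic. For triples, this gives the tower bound sought by Fox and Sudakov together with the correct dependence on $\epsilon$. When $q\geq 4$, both factors are tight up to the value of $c$. We also show that an $n$-vertex tournament which is $\epsilon$-far from transitive has at least $\frac23\epsilon^2n^3$ directed triangles. The constant $\frac23$ is best possible.
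\end{abstract}

\section{Introduction}

Ramsey's theorem finds a monochromatic clique in every large edge-colored complete graph. Bollob\'as asked what else must appear when each of two colors has density at least $\epsilon$. He conjectured that there are always two monochromatic cliques of order $k$, joined in a single color, whose union uses both colors. Cutler and Mont\'agh \cite{CuMo} confirmed this. Fox and Sudakov \cite{FoSu} then showed that the number of vertices needed is $\epsilon^{-\Theta(k)}$, and Gir\~ao and Narayanan \cite{GiNa} sharpened the upper bound to $O_k(\epsilon^{-k})$.

Here we study the same question for triples. Given a coloring of the triples of a set, call disjoint subsets $V_1,V_2,V_3$ \emph{homogeneous} if the color of a triple $e\subset V_1\cup V_2\cup V_3$ is determined by the numbers $|e\cap V_i|$. If moreover each $V_i$ has size $k$, we say that they form a \emph{$k$-pattern}. For $0<\epsilon\leq 1/2$, a coloring is \emph{$\epsilon$-far from monochromatic} if no color is used on more than a $1-\epsilon$ fraction of the triples. Let $N_q(k,\epsilon)$ be the least $n_0$ such that, for all $n\geq n_0$, every $q$-coloring of the triples of an $n$-set which is $\epsilon$-far from monochromatic contains a $k$-pattern with at least two colors.

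For two colors and any uniformity, the existence of such a threshold was stated in \cite[Theorem 4.2]{FoSu}. A full proof was given by Kwan, Sudakov and Tran \cite{KwSuTr}, and the result has been applied to anticoncentration \cite{KwSuTr} and to discrepancy \cite{LuTrYa}. Fox and Sudakov asked for a bound comparable to the Erd\H{o}s--Rado bound \cite{ErRa} on hypergraph Ramsey numbers, which for triples is $2^{2^{ck}}$. We prove such a bound for triples and also determine the dependence on $\epsilon$.

\begin{theorem}\label{main}
For each $q\geq 2$ there is a constant $c$ such that, for all $k\geq 1$ and $0<\epsilon\leq 1/2$,
$$N_q(k,\epsilon)\leq 2^{2^{ck}}\epsilon^{-ck^2}.$$
\end{theorem}

A random coloring shows that the exponent of $\epsilon$ has the right order for every $q$. With at least four colors, the double exponential is necessary as well (see Proposition \ref{lower}). Thus, for fixed $q\geq 4$, all $k\geq 12$ and all $\epsilon\leq 1/2$,
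$$\log N_q(k,\epsilon)=2^{\Theta(k)}+\Theta\left(k^2\log(1/\epsilon)\right).$$

The obvious approach would be to find a very large complete tripartite hypergraph in the sparse color and make it homogeneous by Ramsey's theorem. This puts a Ramsey number into the exponent of $\epsilon$. We instead apply Ramsey's theorem inside each step of the counting argument of Erd\H{o}s \cite{Er64}, so that no part ever has more than $O(k)$ vertices.

Our second result concerns tournaments. Let $f(T)$ be the least number of edges of a tournament $T$ whose reversal makes it transitive, and let $t(T)$ be the number of its directed triangles. These are the two classical measures of inconsistency in paired comparisons, due to Slater \cite{Sl} and to Kendall and Babington Smith \cite{KeBa} respectively. A tournament on $n$ vertices is \emph{$\epsilon$-far from transitive} if $f(T)\geq\epsilon n^2$. Fox and Sudakov \cite{FoSu} proved that $f(T)\leq 27\sqrt{n\,t(T)}$, so such a tournament has at least $\epsilon^2n^3/729$ directed triangles. This was the first step in their work on unavoidable subtournaments, which was continued by Long \cite{Lo} and by Gir\~ao and Narayanan \cite{GiNa}. We find the sharp form of this inequality.

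\begin{theorem}\label{tour}
Every tournament $T$ on $n$ vertices satisfies $f(T)^2\leq\frac32\,n\,t(T)$. In particular, if $T$ is $\epsilon$-far from transitive, then it has at least $\frac23\epsilon^2n^3$ directed triangles.
\end{theorem}

To see that the constant cannot be improved, fix $d$ and split $n$ vertices into $d$ equal blocks. Direct the edges between blocks transitively and the edges inside blocks at random. By the Chernoff bound and a union bound over all orderings, with high probability $f(T)=(1+o(1))n^2/(4d)$. A quarter of the triples inside each block are directed triangles, asymptotically, so $t(T)=(1+o(1))n^3/(24d^2)$. Hence Theorem \ref{tour} is asymptotically tight at each of the distances $\frac14,\frac18,\frac1{12},\ldots$.

These results fall short of the central problem in the area. We do not determine the growth of $N_q(k,\epsilon)$ in $k$ for two or three colors, which is tied to the growth of the Ramsey numbers of triples. Nor do we obtain the right power of $\epsilon$ in uniformity greater than three.

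Section \ref{sec2} contains the proof of Theorem \ref{main} and the matching constructions. Theorem \ref{tour} is proved in Section \ref{sec3}, and we end with some open questions. Logarithms are to base $2$, and $x_+$ denotes $\max(x,0)$. We have not tried to optimize the constant $c$ in Theorem \ref{main}.

\section{Proof of Theorem \ref{main}}\label{sec2}

Throughout this section, $\chi$ is a $q$-coloring of the triples of a set $V$ of size $n$. We put
$$m=2q^3k,\qquad Q=q^{2m},\qquad L=Qq^{qm},\qquad R=(Qq^L)^L,$$
and note that $R\leq 2^{2^{c_0k}}$ for some $c_0=c_0(q)$. The first lemma is the greedy argument of Erd\H{o}s and Rado \cite{ErRa}, with a coloring of pairs carried along. The point is that this extra coloring may have exponentially many colors without changing the shape of the bound.

\begin{lemma}\label{greedy}
Let $S\subset V$ have at least $R$ vertices and let $\phi$ be a coloring of the pairs of $S$ with at most $Q$ colors. Then at least $(|S|/R)^m$ subsets of $S$ of size $m$ are monochromatic in both $\chi$ and $\phi$.
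\end{lemma}

\begin{proof}
We first find one such subset in an arbitrary set $S_0\subset S$ of size $R$. For $i=1,\ldots,L$, pick $v_i\in S_{i-1}$. Classify the other vertices $w\in S_{i-1}$ according to $\phi(v_iw)$ and the colors $\chi(v_jv_iw)$ with $j<i$, and let $S_i$ be a largest class. There are at most $Qq^{i-1}$ classes, so $|S_i|\geq |S_{i-1}|/(Qq^L)$ whenever $|S_{i-1}|\geq 2$. It follows that $|S_i|\geq (Qq^L)^{L-i}\geq 1$ for all $i\leq L$.

We thus obtain colors $a_i$ and $b_{ij}$ with $\phi(v_iv_j)=a_i$ for $i<j$ and $\chi(v_iv_jv_l)=b_{ij}$ for $i<j<l$. Some $L/Q=q^{qm}$ indices have the same $a_i$. By the standard bound on $q$-color graph Ramsey numbers, among them are $m$ indices on which $b_{ij}$ is constant. The corresponding vertices form the desired subset.

Every $R$-subset of $S$ therefore contains a suitable $m$-set. By double counting, the number of suitable $m$-sets is at least $\binom{|S|}{m}/\binom{R}{m}\geq(|S|/R)^m$.
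\end{proof}

Combining this count with convexity lets us choose one part of a pattern while keeping many candidates for the later parts.

\begin{lemma}\label{step}
Let $\omega$ be a random element of a finite set. For each $\omega$, let $S_\omega\subset V$ and let $\phi_\omega$ color the pairs of $S_\omega$ from a fixed set of at most $Q$ colors. Suppose that $\mathbb{E}|S_\omega|\geq\alpha n\geq 2R$. Then there are a color $\kappa$ and an $m$-set $U$, monochromatic in $\chi$, such that
$$\Pr\big(U\subset S_\omega\text{ and $\phi_\omega$ equals $\kappa$ on all pairs of }U\big)\geq(\alpha/R^3)^m.$$
\end{lemma}

\begin{proof}
Let $s_\omega=|S_\omega|$ if $|S_\omega|\geq R$, and $s_\omega=0$ otherwise. Then $\mathbb{E}s_\omega\geq\alpha n-R\geq\alpha n/2$. By Lemma \ref{greedy} and Jensen's inequality, the expected number of $m$-subsets of $S_\omega$ that are monochromatic in both $\chi$ and $\phi_\omega$ is at least
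$$\mathbb{E}(s_\omega/R)^m\geq\left(\frac{\alpha n}{2R}\right)^m.$$
There are at most $n^mQ$ choices of $U$ and $\kappa$. One of them occurs with probability at least $Q^{-1}(\alpha/(2R))^m\geq(\alpha/R^3)^m$.
\end{proof}

We now build three homogeneous sets inside one color class. The two extra conclusions of the next lemma will allow us to link two applications of it.

\begin{lemma}\label{box}
Let $H$ be a set of at least $\alpha n^3$ ordered triples of distinct vertices, all of the same color, where $n\geq(R^6/\alpha)^{m^2}$. Let $A$ be a set of at most $2qk$ vertices which meets no triple of $H$, and let $\mu$ be a probability measure on $V$. Then there are homogeneous sets $V_1,V_2,V_3$ of sizes $2qk,k,k$ with $V_1\times V_2\times V_3\subset H$ and with the following properties.
\begin{enumerate}
\item[(i)] For each $a\in A$, the color $\chi(uu'a)$ is the same for all pairs $uu'$ of $V_1$.
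\item[(ii)] There is a set $X\subset V\setminus V_1$ with $\mu(X)\geq(\alpha/R^4)^m$ such that $\chi(uu'x)$ is the same for all pairs $uu'$ of $V_1$ and all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta=(\alpha/R^4)^m$. The assumption on $n$ gives $\alpha n\geq 4R$ and $\beta n\geq 2R$.

Choose $y,z\in V$ uniformly and $x\in V$ according to $\mu$, all independently. For $\omega=(y,z,x)$, let $S_\omega$ consist of the vertices $u\neq x$ with $(u,y,z)\in H$. Then $\mathbb{E}|S_\omega|\geq\alpha n-1\geq\alpha n/2$. Let $\phi_\omega(uu')$ record $\chi(uu'y)$, $\chi(uu'z)$, $\chi(uu'x)$ and $\chi(uu'a)$ for each $a\in A$. This takes at most $q^{3+2qk}\leq Q$ values.

Lemma \ref{step} gives a monochromatic $m$-set $U$ and an event of probability at least $\beta$. This event imposes separate conditions on $(y,z)$ and on $x$, so it has the form $G\times X$ with $|G|\geq\beta n^2$ and $\mu(X)\geq\beta$. Properties (i) and (ii) hold for $U$, and hence for its subsets. For all $(y,z)\in G$ we have $U\times\{y\}\times\{z\}\subset H$. Moreover, each of the colors $\chi(uu'y)$ and $\chi(uu'z)$ is the same for all pairs $uu'$ of $U$ and all $(y,z)\in G$.

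Next, choose $z\in V$ uniformly and let $S_z=\{y:(y,z)\in G\}$. Let $\phi_z(yy')$ record $\chi(yy'z)$ and $\chi(yy'u)$ for each $u\in U$. A second application of Lemma \ref{step} gives a monochromatic $m$-set $W$ and a set $Z$ with $W\times Z\subset G$ and
$$|Z|\geq(\beta/R^3)^mn\geq(\alpha/R^5)^{m^2}n\geq R.$$
For pairs $yy'$ of $W$, the color $\chi(yy'z)$ with $z\in Z$ is constant, and the color $\chi(yy'u)$ with $u\in U$ depends only on $u$. The sets $U,W,Z$ are disjoint because $U\times W\times Z\subset H$.

Finally, color each pair $zz'$ of $Z$ by the list of colors $\chi(zz'v)$ with $v\in U\cup W$. There are at most $q^{2m}=Q$ lists. By Lemma \ref{greedy}, there is a monochromatic $k$-set $V_3\subset Z$ such that, for pairs $zz'$ of $V_3$ and $v\in U\cup W$, the color $\chi(zz'v)$ depends only on $v$.

The only triples not yet homogeneous have one vertex in an earlier set and two in a later set, and their color depends only on the single vertex. This divides $U$ into at most $q^2$ classes and $W$ into at most $q$ classes. Take $V_1$ to be $m/q^2=2qk$ vertices from one class of $U$, and $V_2$ to be $k$ vertices from one class of $W$. Then $V_1,V_2,V_3$ are homogeneous.
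\end{proof}

It remains to make sure that two colors appear.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to find the pattern when $n\geq(R^{6m+6}/\epsilon)^{m^2}$, since $m^2=4q^6k^2$ and $R\leq 2^{2^{c_0k}}$. Call the most frequent color blue and the second most frequent color red. There are at least $n^3/(2q)$ ordered blue triples and at least $\epsilon n^3/(2q)$ ordered red triples. Let $\mu$ be the distribution of the first vertex of a uniformly random ordered red triple.

Apply Lemma \ref{box} to the blue triples with $\alpha=1/R$, $A=\emptyset$ and this $\mu$. We obtain homogeneous sets $B_1,B_2,B_3$ whose transversal triples are blue, and a set $X$ with $\mu(X)\geq R^{-5m}$. We may assume that $k\geq 3$, as $N_q(k,\epsilon)\leq N_q(3,\epsilon)$ for $k=2$.\footnote{For $k\leq 2$ we use the convention that $N_q(k,\epsilon)=N_q(3,\epsilon)$, since parts of size at most two contain no triple.} If the triples inside $B_1$ are not blue, then $k$ vertices of $B_1$ together with $B_2$ and $B_3$ give the required pattern. So assume that $B_1$ is a blue clique.

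At least $R^{-5m}\epsilon n^3/(2q)\geq 2\epsilon R^{-6m}n^3$ ordered red triples have their first vertex in $X$. At most $6qkn^2\leq\epsilon R^{-6m}n^3$ of them meet $B_1$. Apply Lemma \ref{box} to the remaining ones, with $\alpha=\epsilon R^{-6m}$ and $A=B_1$. We obtain homogeneous sets $V_1,V_2,V_3$ whose transversal triples are red, with $V_1\subset X$. As before, we are done unless $V_1$ is a red clique.

In this last case we combine the two cliques. Since $V_1\subset X$, all triples with two vertices in $B_1$ and one in $V_1$ have the same color. By (i), the color of a triple with one vertex in $B_1$ and two in $V_1$ depends only on the vertex in $B_1$. It is therefore constant on some $2k$ of the $2qk$ vertices of $B_1$. Split these vertices into two sets of size $k$. Together with $k$ vertices of $V_1$, they form a $k$-pattern containing both a blue triple and a red triple.
\end{proof}

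We now show that neither factor in Theorem \ref{main} can be dispensed with. The second construction is the stepping-up coloring of Erd\H{o}s and Hajnal (see \cite{GrRoSp}).

\begin{proposition}\label{lower}
Let $k\geq 12$.
\begin{enumerate}
\item[(a)] If $q\geq 2$ and $\epsilon\leq 1/8$, then $N_q(k,\epsilon)>\epsilon^{-k^2/72}$.
\item[(b)] If $q\geq 4$ and $\epsilon\leq 1/2$, then $N_q(k,\epsilon)>2^M$, where $M=\lfloor 2^{(k-1)/2}\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), let $j=\lfloor k/3\rfloor$ and $n=\lfloor(2\epsilon)^{-j^2/3}\rfloor$. Color a uniformly random set of $\lceil\epsilon\binom n3\rceil$ triples red and the rest blue. Since $j\geq 4$, we have $\epsilon\binom n3\geq 1$. The red density thus lies between $\epsilon$ and $2\epsilon$, and the coloring is $\epsilon$-far from monochromatic.

A $k$-pattern with a red triple contains three disjoint $j$-sets whose $j^3$ transversal triples are all red. The expected number of such choices of three sets is less than $n^{3j}(2\epsilon)^{j^3}\leq 1$, so some coloring has none. Using $2\epsilon\leq\epsilon^{2/3}$ and $j\geq k/4$, we conclude that
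$$N_q(k,\epsilon)>(2\epsilon)^{-j^2/3}\geq\epsilon^{-k^2/72}.$$

For (b), take a $2$-coloring $\psi$ of the pairs of $\{1,\ldots,M\}$ with no monochromatic clique of order $k-1$, which exists by \cite{Er47}. Order $\{0,1\}^M$ lexicographically, and let $\delta(x,y)$ be the first coordinate in which $x$ and $y$ differ. For $x<y<z$, the numbers $\delta(x,y)$ and $\delta(y,z)$ are distinct and $\delta(x,z)$ is the smaller one. Color $xyz$ by the $\psi$-color of this pair of numbers together with their relative order. Complementing all coordinates exchanges the two relative orders, so each of the four colors has density at most $1/2$.

Suppose that $x_1<\cdots<x_k$ is monochromatic. Then the sequence $\delta_i=\delta(x_i,x_{i+1})$ is monotone. For $i<j<k$, the pair $\delta_i\delta_j$ arises from the triple $x_ix_jx_{j+1}$ if the sequence is increasing, and from $x_ix_{i+1}x_{j+1}$ if it is decreasing. So $\delta_1,\ldots,\delta_{k-1}$ form a monochromatic clique in $\psi$, a contradiction. The coloring therefore contains no $k$-pattern at all.
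\end{proof}

\section{Proof of Theorem \ref{tour}}\label{sec3}

Label the vertices of $T$ by $1,\ldots,n$ so that their outdegrees satisfy $d_1\leq\cdots\leq d_n$. Sorting by outdegree is a well-known way to approximate $f(T)$; see Coppersmith, Fleischer and Rudra \cite{CoFlRu}. We will analyze a random local perturbation of this order.

Let $e_i=(i-1)-d_i$, and note that $\sum_ie_i=0$. Let $u_i=(i-1)+2d_i$, which is increasing in $i$. Call a pair $i<j$ an \emph{upset} if its edge is directed from $i$ to $j$. Our first lemma computes the total length of the upsets when vertex $i$ is placed at position $u_i$.

\begin{lemma}\label{length}
Summing over all upsets $i<j$, we have
$$\sum(u_j-u_i)=3t(T)-\frac12\sum_{i=1}^ne_i^2.$$
\end{lemma}

\begin{proof}
The number of upsets in which $i$ is the larger vertex, minus the number in which it is the smaller vertex, is $e_i$. So the left side equals $\sum_iu_ie_i$.

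A triple which is not a directed triangle has exactly one vertex that sends edges to the other two. This gives the formula of Kendall and Babington Smith \cite{KeBa},
$$t(T)=\binom n3-\sum_i\binom{d_i}2=\sum_i\left(\binom{i-1}2-\binom{d_i}2\right)=\frac12\sum_ie_i(i-1+d_i),$$
where the last step uses $\sum_ie_i=0$. The lemma follows on substituting $u_i=\frac32(i-1+d_i)-\frac12e_i$.
\end{proof}

The next lemma bounds the number of pairs whose positions are close. Its error term is exactly what the negative term in Lemma \ref{length} can absorb.

\begin{lemma}\label{close}
For every positive integer $h$,
$$\sum_{i<j}\left(1-\frac{u_j-u_i}h\right)_+\leq\frac{(h-1)^2}{4h}\,n+\frac1h\sum_{i=1}^ne_i^2.$$
\end{lemma}

\begin{proof}
Extend $e_i$ to all integers $i$ with period $n$, and let $w_z=(1-|z|/h)_+$ for integers $z$. For $a,b\geq 0$ we have
$$(1-a-2b)_+\leq(1-a)_+(1-b)^2.$$
Indeed, both sides vanish if $a\geq 1$. Otherwise the right side is nonnegative and is at least $(1-a)(1-2b)\geq 1-a-2b$.

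Given $i<j$, put $z=j-i$ and apply this with $a=z/h$ and $b=(d_j-d_i)/h$. As $d_j-d_i=z-(e_j-e_i)$, we get
$$\left(1-\frac{u_j-u_i}h\right)_+\leq w_z\left(w_z+\frac{e_{i+z}-e_i}h\right)^2.$$
The right side is nonnegative for all $i$ and $z$, so we may sum it over all $1\leq i\leq n$ and all $z\geq 1$. When the square is expanded, the middle terms cancel by periodicity. The sum in the lemma is therefore at most
\begin{equation}\label{expand}
n\sum_{z\geq1}w_z^3+\frac1{h^2}\sum_{z\geq1}w_z\sum_{i=1}^n(e_{i+z}-e_i)^2.
\end{equation}
The formula for a sum of cubes gives $\sum_{z\geq1}w_z^3=(h-1)^2/(4h)$. Since $\sum_{z\in\mathbb{Z}}w_z=h$, we also have
\begin{align*}
\sum_{z\geq1}w_z\sum_{i=1}^n(e_{i+z}-e_i)^2&=\sum_{z\in\mathbb{Z}}w_z\sum_{i=1}^n\left(e_i^2-e_ie_{i+z}\right)\\
&=h\sum_{i=1}^ne_i^2-\frac1h\sum_{i=1}^n(e_{i+1}+\cdots+e_{i+h})^2\leq h\sum_{i=1}^ne_i^2.
\end{align*}
Substituting these into (\ref{expand}) completes the proof.
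\end{proof}

\begin{proof}[Proof of Theorem \ref{tour}]
Fix a positive integer $h$. Cut the real line into intervals of length $h$ with a uniformly random offset. Order the vertices by the interval containing their position $u_i$, and order the vertices within each interval uniformly at random. For $i<j$, vertex $j$ comes before vertex $i$ with probability
$$p_{ij}=\frac12\left(1-\frac{u_j-u_i}h\right)_+.$$

Now reverse every edge directed from an earlier vertex to a later one. The result is transitive. If $i<j$ is not an upset, its edge is reversed with probability $p_{ij}$. If it is an upset, its edge is reversed with probability $1-p_{ij}\leq p_{ij}+(u_j-u_i)/h$. By Lemmas \ref{length} and \ref{close},
$$f(T)\leq\sum_{i<j}p_{ij}+\frac1h\left(3t(T)-\frac12\sum_ie_i^2\right)\leq\frac{(h-1)^2}{8h}\,n+\frac{3t(T)}h.$$

Let $x=\sqrt{24t(T)/n}$ and take $h=\max(1,\lceil x\rceil)$. Then $(h-x)^2\leq1\leq 2h-1$, which rearranges to $(h-1)^2+x^2\leq 2xh$. Hence
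$$f(T)\leq\frac n8\cdot\frac{(h-1)^2+x^2}h\leq\frac{nx}4=\sqrt{\tfrac32\,n\,t(T)},$$
as required.
\end{proof}

\section{Concluding Remarks}

The last step of Lemma \ref{box} works because a triple with two vertices in a later part has only one vertex in the earlier parts. The earlier parts can then be made homogeneous by the pigeonhole principle, at the cost of a constant factor. For $r$-sets with $r\geq 4$, one is left with a coloring of pairs or larger subsets of the earlier parts, and the same argument puts at least an exponential function of $k$ into the exponent of $\epsilon$. We believe that the random coloring still gives the right answer.

\begin{conjecture}
For each $r\geq 4$ there is a constant $c$ with the following property. For every $k\geq r$ there is a constant $C$ such that, if $n\geq C\epsilon^{-ck^{r-1}}$, then every $2$-coloring of the $r$-subsets of an $n$-set with density at least $\epsilon$ in each color contains $r$ homogeneous sets of size $k$ whose union is not monochromatic.
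\end{conjecture}

For $q=2$ or $3$ and fixed $\epsilon$, we do not know whether $N_q(k,\epsilon)$ is doubly exponential in $k$. Each part of a $k$-pattern is a monochromatic clique, so this question is closely related to the old problem of Erd\H{o}s, Hajnal and Rado on the Ramsey numbers of triples; see \cite{CoFoSu}.

Theorem \ref{tour} is asymptotically tight when $\epsilon=1/(4d)$, and it shows that the least possible number of directed triangles is $(\frac23+o(1))\epsilon^2n^3$ when $n\to\infty$ and then $\epsilon\to0$. It would be interesting to find the exact minimum for the remaining values of $\epsilon$. A natural candidate is a transitive arrangement of random blocks in which all blocks have the same size except for one smaller block.

\end{document}
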